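\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\NN}{{\cal N}}
\newcommand{\BB}{{\cal B}}
\newcommand{\FF}{{\cal F}}
\newcommand{\UU}{{\cal U}}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{center}
{\Large\bf Relating the Marginal Parameters of Open String Field Theory
and Conformal Field Theory to All Orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\medskip

The Siegel gauge solution of cubic open string field theory for a marginal
deformation is labelled by the value $t_1$ of the massless field. Its
relation to the parameter $\lambda$ of the boundary conformal field theory
has so far been known only numerically. We derive this relation at infinite
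level and to all orders in $\lambda$. Each coefficient of $t_1(\lambda)$ is
the finite part of a single integral of a rational function over a bounded
region, which is defined by one mapping radius. The same regions give the
coefficients of the other primary fields in the solution. We evaluate the
first correction, $t_1=\lambda-a\lambda^3+\cdots$, in terms of elliptic
functions, find $a\simeq1.075$, and show that it agrees exactly with the
pressure computed by the Noether method. The method also applies to the
pseudo-${\cal B}_0$ gauge, where it gives a closed form for a fifth order
coefficient that was known only numerically.

\tableofcontents

\section{Introduction and Summary}\label{sintro}

An exactly marginal boundary operator generates a family of conformal
boundary conditions, and also a family of classical solutions of open string
field theory \cite{Witten}. The two families come with different natural
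parameters. The standard example is a D-brane on a circle of unit radius,
with the boundary interaction $\lambda\int dt\,\cos X(t)$ \cite{CKLM,RS}.
Sen and Zwiebach constructed the corresponding Siegel gauge solutions by
level truncation, labelling them by the coefficient $t_1$ of the state
$c_1\cos X(0)|0\ra$ \cite{SZ}. To leading order $t_1=\lambda$.

Sen proposed to determine the full relation by matching the Noether pressure
of the solution to that of the boundary state, and did so numerically up to
level (4,8) \cite{Sen}. Later work used the gauge invariant coupling to an
on-shell closed string \cite{HI,GRSZ,Ellwood}, and reached levels 12, 18 and
22 \cite{KMOSY,KM,Kudrna}. Even the first correction, the constant $a$ in
$\lambda=t_1+a\,t_1^3+\cdots$, has been hard to fix in this way. The fits of
\cite{KMOSY} gave $0.99$ at level 4 and $1.48$ on extrapolation, and the
authors asked for an analytic calculation. The fits of \cite{KM} gave a value
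near 1.

More is known outside Siegel gauge. Maccaferri and Schnabl computed the
marginal field of an analytic solution that is written directly in terms of
$\lambda$ \cite{MS}. Larocca and Maccaferri studied Schnabl's
pseudo-${\cal B}_0$ gauge solution \cite{Schnabl}, obtaining the cubic
coefficient exactly and the fifth order one numerically \cite{LM}. They
traced the difference between the two parameters to the different treatment
of colliding operators in the two theories. Related low order calculations
for time dependent solutions appear in \cite{CMY,BEF1,BEF3}. In particular
ref.\cite{BEF3} meets integrals of the logarithm of a mapping radius, for
$SL(2,\mathbb R)$ vertices.

Here we obtain the Siegel gauge relation for the cubic theory to all orders.
The result is
\be\label{main}
t_1=\sum_{m=0}^\infty\frac{D_m}{4^m\,m!}\,\lambda^{2m+1}\,,\qquad
D_m=\left[\,\int_{\NN(0,x_1,\ldots,x_{2m})\le1}\!\! d^{2m}x\;
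\prod_{a=1}^m|x_{2a-1}-x_{2a}|^{\eps-2}\right]_{\eps=0},
\ee
with $D_0=1$. The function $\NN$ is the inverse mapping radius at infinity of
the tree diagram whose other punctures lie at $0,x_1,\ldots,x_{2m}$. The
integral converges for ${\rm Re}\,\eps>1$, and we prove that its continuation
is regular at $\eps=0$. The formula contains no ghosts, no sum over levels
and no subtraction of massless exchanges.

The simplification comes from expanding in $\lambda$ instead of $t_1$. The
expansion in $t_1$ removes the massless state from every propagator. We keep
this state, and move it off its pole by giving small null momenta to the
external legs. The massless exchanges then have finite limits, and their sum
is the change of variable from $\lambda$ to $t_1$. Several ingredients are
borrowed. Multilinear solutions with nilpotent coefficients are the
perturbiners of \cite{RoS}, the auxiliary conformal field theory is used as
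in \cite{KMS}, and the connection between soft limits and the geometry of
moduli space is familiar in field theory \cite{CHP}.

Section \ref{sall} derives \eqref{main} and extends it to the other primary
components of the solution. Section \ref{spseudo} tests the method in the
pseudo-${\cal B}_0$ gauge, where it gives an all order recursion and closed
forms for both coefficients of \cite{LM}. Section \ref{scubic} evaluates $a$
in Siegel gauge. Section \ref{spressure} computes the Noether pressure of
\cite{Sen} at infinite level through order $t_1^4$, and shows that it leads
to the same $a$.

All series in $\lambda$ and $t_1$ are treated as formal power series. We do
not determine their radii of convergence.

\section{Marginal Solution as a Function of $\lambda$}\label{sall}

We set $\alpha'=1$ and write the equation of motion as
$Q_B\Phi+\Phi*\Phi=0$. Signs are chosen so that the zero momentum tachyon has
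the potential $-\frac12t_0^2+\frac13K^3t_0^3$, with $K=3\sqrt3/4$. It is
convenient to define
\be
j=\sqrt2\cos X\,,\qquad \ell=\lambda/\sqrt2\,,\qquad \tau=t_1/\sqrt2\,,
\ee
so that $j(x)j(y)\simeq(x-y)^{-2}$. By the $SU(2)$ symmetry at unit radius,
$j$ has the same correlators with itself and with the stress tensor as the
current $i\sqrt2\,\partial Y$ of a free boson.

Let $P$ be the projector onto level one, with $c_1|0\ra$ at level zero. For a
Siegel gauge state $\psi$ of level one, let $\FF[\psi]$ be the power series
solution of
\be\label{defF}
\Phi=\psi-\frac{b_0}{L_0}(1-P)\,(\Phi*\Phi)\,.
\ee
The marginal branch of \cite{SZ}, at infinite level and expanded in $t_1$, is
$\FF[\tau\,cj]$.

We identify $\lambda$ as in \cite{Ellwood,KMOSY,LM}. Let $\UU$ be a bulk
matter primary of weight $(1,1)$ with definite charge under $j$, normalised
to $\la\UU(0)\ra=1$ on the unit disk. Each $j(\theta)$ on the boundary then
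has a constant contraction $\kappa$ with $\UU(0)$. Let $W(\Phi)$ be the gauge
invariant obtained by inserting $c\bar c\,\UU$ at the midpoint and gluing the
two halves of the string. We normalise it by
$W(cO)=-\oint d\theta\,\la\UU(0)O(\theta)\ra$ for a weight one primary $O$.
The solution has the closed string couplings of the deformed boundary state
\cite{CKLM,RS} if
\be\label{target}
W(\Phi)=e^{-2\pi\kappa\ell}-1\,.
\ee
The graviton which measures the pressure corresponds to the average over
$\kappa=\pm i\sqrt2$, and gives $\cos2\pi\lambda-1$.

We shall use three standard properties of the Siegel gauge Feynman rules.
\begin{itemize}
\item[(i)] For a fixed ordering of the legs, the tree diagrams cover the
moduli space of disks with boundary punctures once \cite{GMW,Zcover}. If the
external states are $cO_i$, with $O_i$ matter primaries of weights $h_i$, the
integrand is the usual on-shell expression multiplied by
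$\prod_i\rho_i^{h_i-1}$, where $\rho_i$ are the mapping radii
\cite{Giddings,Samuel}.
\item[(ii)] The tree diagrams which end on $W$ cover once the moduli space of
disks with one bulk puncture and any number of boundary punctures
\cite{Zint,GRSZ}. For on-shell legs they give the usual disk amplitude.
\item[(iii)] A propagator is evaluated as
$b_0\int_0^\Lambda dT\,e^{-TL_0}+b_0\,e^{-\Lambda L_0}/L_0$ with any
$\Lambda>0$. The first term is an integral over a compact set of surfaces,
and the second is a convergent sum over states. A tree diagram is therefore
meromorphic in the momenta, and its only poles are those of the explicit
factors $1/L_0$.
\end{itemize}

We now define the regions of integration. Take distinct real points
$x_1,\ldots,x_n$, with $n\ge2$. By (i) there is a unique tree diagram which
is conformal to the upper half plane with punctures at these points and at
$\infty$. Let $\xi$ be the local coordinate of the strip at $\infty$, so that
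$|\xi|=1$ where this strip meets its cubic vertex. We set
\be
\NN(x_1,\ldots,x_n)=\lim_{z\to\infty}|z\,\xi(z)|\,,\qquad
\BB_n=\{x:\ \NN(x)\le1\}/\hbox{translations}\,.
\ee
The function $\NN$ is symmetric, translation invariant and homogeneous of
degree one. The cubic vertex gives $\NN(x_1,x_2)=K|x_1-x_2|$. In general the
map $z(\xi)$ is univalent in the unit disk and omits the $x_i$. Koebe's
theorem then gives $|x_i-x_k|\le4\NN$, so $\BB_n$ is bounded. Its measure
$d^{n-1}x$ is defined by holding one point fixed.

With these definitions we shall prove two statements.
\begin{enumerate}
\item The integral
\be\label{Deps}
D_m(\eps_1,\ldots,\eps_m)=\int_{\BB_{2m+1}}d^{2m}x\,
\prod_{a=1}^m|x_{2a-1}-x_{2a}|^{\eps_a-2}\,,\qquad{\rm Re}\,\eps_a>1\,,
\ee
has a meromorphic continuation which is holomorphic near $\eps_a=0$. Its
value there is denoted by $D_m$.
\item The string field $\FF[\tau\,cj]$ satisfies \eqref{target} for every
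$\kappa$ if
\be\label{tauell}
\tau=\ell\,\varphi(\ell^2)\,,\qquad
\varphi(z)\equiv\sum_{m\ge0}\frac{D_m}{2^m\,m!}\,z^m\,.
\ee
\end{enumerate}
For $\kappa\neq0$, eq.\eqref{target} determines $\ell$ uniquely as a power
series in $\tau$. Hence these two statements establish \eqref{main}.

We begin by introducing the regulator. Add to the matter theory $2N$ Neumann
bosons $Y^\mu$, another $2N$ Neumann bosons $Z^\nu$, one Dirichlet boson, and
a theory which cancels their central charge. This last theory enters only
through its stress tensor. Put $j^\mu=i\sqrt2\,\partial Y^\mu$. Introduce
$2N$ legs $i=(a,\pm)$, $a=1,\ldots,N$, with complex polarisations $e_i$ along
$Y$ and complex momenta $p_i$ along $Z$. The only nonzero scalar products are
\be
e_{a+}\cdot e_{a-}=1\,,\qquad 2\,p_{a+}\cdot p_{a-}=\eps_a\,.
\ee
The states $V_i=c\,(e_i\cdot j)\,e^{ip_i\cdot Z}$ are on shell. The two
members of a pair have the contraction $|x-y|^{\eps_a-2}$, and legs from
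different pairs have none.

Let $\eta_i$ be commuting parameters with $\eta_i^2=0$. We solve
\be\label{pert}
\Phi=\sum_i\eta_iV_i-\frac{b_0}{L_0}(\Phi*\Phi)\,,\qquad
\Phi=\sum_S\eta_S\,\Phi_S\,,\qquad\eta_S=\prod_{i\in S}\eta_i\,,
\ee
with no projector in the propagator. For each set $S$ of legs, $\Phi_S$ is a
finite sum of trees. It carries the momentum $p_S=\sum_{i\in S}p_i$, and on it
\be\label{L0}
L_0=\hbox{level}-1+\eps_S\,,\qquad
\eps_S=\sum_{a:\ (a,+),(a,-)\in S}\eps_a\,.
\ee

Call a leg of $S$ unmatched if its partner is not in $S$. An unmatched leg
carries unit charge under rotations of the plane spanned by $e_{a\pm}$. The
level of every state in $\Phi_S$ is therefore at least the number of
unmatched legs. This has two consequences.

First, $L_0$ has positive real part on every propagator when all
${\rm Re}\,\eps_a>1$. Indeed, a set $S$ with $|S|\ge2$ either contains a
complete pair or has at least two unmatched legs. All Schwinger integrals
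converge in this region.

Second, the level one part of $\Phi_S$ is very restricted. It vanishes if two
or more legs are unmatched. If none is unmatched, it could only contain an
oscillator of $Z$. Such a state is odd under the twist combined with
$Y\to-Y$, while the $V_i$, and hence $\Phi$, are even. So it vanishes in this
case too. If there is exactly one unmatched leg $i$, charge conservation gives
\be\label{PPhi}
P\,\Phi_S=\tau_S(\eps)\;c\,(e_i\cdot j)\,e^{ip_S\cdot Z}\,,
\ee
with $\tau_{\{i\}}=1$.

Let us compute $\tau_S$ for ${\rm Re}\,\eps_a>1$. More generally, consider
the component of $\Phi_S$ along $cO$, where $O$ is a matter primary and
$n=|S|\ge2$. Let $h$ be the eigenvalue of $L_0$ on $cO$. The component equals
$(-1)^{n-1}/h$ times the amputated amplitude with the conjugate state
$c\bar O$ at $\infty$, summed over all orderings of the legs. The legs $V_i$
are on shell, so by (i) the only dependence on local coordinates is the
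factor $\NN^{-h}$. On the other hand the measure
\be\label{measure}
d^{n-1}x\,\Big\la\bar O(\infty)\prod_{i\in S}(e_i\cdot j)\,
e^{ip_i\cdot Z}(x_i)\Big\ra
\ee
is homogeneous of degree $h$. Integrating it over the overall scale, up to
the surface $\NN=1$, produces exactly the factor $\NN^{-h}/h$. The component
is thus $(-1)^{n-1}$ times the integral of \eqref{measure} over $\BB_n$.

For the state in \eqref{PPhi}, $\bar O$ absorbs the unmatched current, and
the currents of each complete pair must contract with each other. If $S$ has
$m$ complete pairs, we obtain
\be\label{tauD}
\tau_S(\eps)=D_m(\eps_1,\ldots,\eps_m)\,.
\ee
By (iii) this provides the meromorphic continuation of \eqref{Deps}.

Next we compute $W(\Phi_S)$. Let $\UU$ have a vector charge $\kappa^\mu$ and
momentum $-p_S$, and adjust its momentum along the Dirichlet direction so
that its weight is $(1,1)$. We drop the momentum conserving delta function.
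By (ii), $W(\Phi_S)$ is $(-1)^{|S|}$ times the disk correlator, with every
leg integrated around the circle. The correlator factorises into pairs. The
required angular average is
\be
I(\nu)=\frac1{2\pi}\int_0^{2\pi}d\theta\,\Big|2\sin\frac\theta2\Big|^\nu
=\frac{\Gamma(\nu+1)}{\Gamma(\frac\nu2+1)^2}\,,
\ee
and we find
\be\label{WS}
W(\Phi_S)=(-2\pi)^{|S|}\prod_{i\ \rm unmatched}(\kappa\cdot e_i)
\prod_{a\ \rm complete}
\Big[(\kappa\cdot e_{a+})(\kappa\cdot e_{a-})\,I(\eps_a)+I(\eps_a-2)\Big]\,.
\ee
Both $I(\eps)$ and $I(\eps-2)=\Gamma(\eps-1)/\Gamma(\eps/2)^2$ are
holomorphic for $|\eps|<1$. At $\eps=0$ they equal 1 and 0. So \eqref{WS} is
holomorphic at the origin, and
\be\label{Wlim}
\sum_S\eta_S\,W(\Phi_S)\Big|_{\eps=0}=e^{-2\pi\kappa\cdot e}-1\,,\qquad
e\equiv\sum_i\eta_ie_i\,.
\ee

We can now prove the first statement. Applying $1-P$ to \eqref{pert} and
comparing with \eqref{defF} gives the exact identity
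\be\label{resum}
\Phi=\FF[P\Phi]\,.
\ee
In the trees on the right hand side, every propagator contains $1-P$. By
\eqref{L0} its denominators are then $k+\eps_{S'}$, with $k$ a nonzero
integer. By (iii) these trees are holomorphic near $\eps=0$, apart from the
factors $\tau_{S'}$ on their external legs.

Take a set $S$ with one unmatched leg $i$, and assume that $\tau_{S'}$ is
holomorphic at the origin for all proper subsets $S'$. Applying $W$ to the
coefficient of $\eta_S$ in \eqref{resum} gives
\be
W(\Phi_S)=-2\pi\,(\kappa\cdot e_i)\,4^{\eps_S}\,\tau_S(\eps)
+\hbox{(trees with at least two legs)}\,.
\ee
Here $4$ is the mapping radius of the identity state on the unit disk. The
last term involves only proper subsets of $S$, and so is holomorphic. The
left hand side is holomorphic by \eqref{WS}. Choosing $\kappa\cdot e_i\neq0$
we conclude that $\tau_S$ is holomorphic. The first statement follows by
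induction on $|S|$.

For the second statement we set $\eps=0$ in \eqref{resum}. The diagrams
depend on the momenta only through their scalar products, which now vanish.
They therefore reduce to the diagrams at zero momentum. Since
$e\cdot e=2\sum_a\eta_{a+}\eta_{a-}$ and $\eta_i^2=0$, eqs.\eqref{PPhi} and
\eqref{tauD} sum to
\be\label{Plim}
P\Phi\ \to\ \varphi(e\cdot e)\;c\,(e\cdot j)\,.
\ee
For any vector $\tau^\mu$, Wick's theorem shows that
$W(\FF[c\,\tau\cdot j])$ is a power series
$w(\kappa\cdot\tau,\tau\cdot\tau)$. This series does not depend on $N$, and
is the same as for a single current. Eqs.\eqref{Wlim}, \eqref{resum} and
\eqref{Plim} now give
\be\label{wid}
w\big(y\,\varphi(z),\,z\,\varphi(z)^2\big)=e^{-2\pi y}-1\,,
\ee
for $y=\kappa\cdot e$ and $z=e\cdot e$. The monomials $y^kz^m$ with
$k+m\le N$ are linearly independent polynomials in $\kappa$ and $\eta$. Since
$N$ is arbitrary, \eqref{wid} is an identity of formal power series in two
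independent variables. Putting $y=\kappa\ell$ and $z=\ell^2$ gives the second
statement, and completes the derivation of \eqref{main}.

As a check, note that the level one part of $b_0(\Phi*\Phi)_S$ has the
coefficient $-\eps_S\tau_S$. This vanishes at $\eps=0$. Thus the equation of
motion of $t_1$, which is omitted from \eqref{defF}, is satisfied, as it
should be for an exactly marginal operator.

The same argument determines the other primary components. Let $O$ be a unit
normalised matter primary of weight different from one, built from the
current along a fixed direction in the $Y$ space. By Wick's theorem the
coefficient $t_O$ of $cO$ in $\FF[\varphi(e\cdot e)\,c\,e\cdot j]$ is a power
series in $e\cdot e$ and in the component of $e$ along this direction. To
extract the term of degrees $m$ and $k$ in these two variables, choose $S$ to
have $k$ unmatched legs, and $m$ complete pairs orthogonal to the direction.
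The component of $\Phi_S$ is given by the integral of \eqref{measure}. It is
holomorphic at $\eps=0$ by \eqref{resum}, and its value there is
$k!\,2^m\,m!$ times the required coefficient. With $n=2m+k$, the correlator of
$n$ identical currents has $n!/(k!\,2^m\,m!)$ Wick terms of this type, all
with the same integral. Hence
\be\label{tO}
t_O=\sum_{n\ge2}\frac{(-1)^{n-1}\ell^n}{n!}\ {\rm FP}\!\int_{\BB_n}
d^{n-1}x\,\big\la O(\infty)\,j(x_1)\cdots j(x_n)\big\ra\,.
\ee
The symbol FP means that each contraction $u^{-2}$ between two currents is
replaced by $|u|^{\eps-2}$, and the integral is continued to $\eps=0$. For
$O=1$ this gives the tachyon $t_0(\lambda)$ to all orders. Its leading term
is $-\frac12\ell^2\,{\rm FP}\int_{|u|\le1/K}du/u^2=\frac12K\lambda^2$, in
agreement with \cite{SZ}.

\section{Application to the Pseudo-${\cal B}_0$ Gauge}\label{spseudo}

The derivation used only a few properties of the Feynman diagrams. We can
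therefore test it in a gauge where two orders have been computed by other
means. Larocca and Maccaferri found \cite{LM}
\be\label{LMres}
\tilde\ell=\ell-3\ln2\;\ell^3+2.38996(7)\,\ell^5+\cdots\,,
\ee
where $\tilde\ell$ is the expansion parameter of the pseudo-${\cal B}_0$
gauge solution. In that solution the term of order $\tilde\ell^k$ is a wedge
state of width $k$, with an operator inserted around its centre. The star
product of terms of widths $r$ and $r'$ puts their centres at $r'/2$ and
$-r/2$. The propagator scales the insertions towards the centre, keeps the
width fixed, and omits the weight zero state.

We repeat the construction \eqref{pert}, giving each leg its own width $w_i$.
Write $w_S=\sum_{i\in S}w_i$ for a subset $S$, and $\bar S$ for its
complement. The diagrams then fill the polytope
\be\label{poly}
\BB(w)=\Big\{x:\ \sum_iw_ix_i=0\,,\quad
\sum_{i\in S}w_ix_i\le\tfrac12\,w_S\,w_{\bar S}\ \hbox{ for all }S\Big\}\,.
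\ee
This follows by induction. The facet on which the inequality for $S$ is
saturated is the product of the polytopes for $S$ and $\bar S$, centred at
$w_{\bar S}/2$ and $-w_S/2$. This is the region produced by the star product,
and the propagator fills the cone over it. For equal widths \eqref{poly} is
the region proposed in \cite{Schnabl}. Thus $\BB(w)$ replaces $\BB_n$ in
\eqref{tauD}.

In computing $W$, the wedge is closed into a cylinder of circumference
$w_{\rm tot}=\sum_iw_i$. Consider the lattice generated by the shifts
$x_i\to x_i+w_{\rm tot}$, modulo overall translations, with the metric
induced by $\sum_iw_ix_i^2$. These generators sum to zero and have negative
mutual scalar products. The Voronoi cell of such a lattice is bounded by the
planes bisecting the sums of subsets of the generators \cite{CS}, and these
give the inequalities \eqref{poly}. So the legs cover the circle once, and
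\eqref{WS} holds unchanged.

The only new feature is that the level one part of a cluster keeps the total
width of the cluster. We therefore use one vector $e$ for each width. For a
single current, let $\mu_w$ be the coefficient of the leg of width $w$.
Eqs.\eqref{Wlim} and \eqref{Plim} become
\be\label{recur}
\ell=\sum_w\mu_w\,,\qquad
\tau_w=\sum_{m\ge0}\frac1{2^m\,m!}\sum_{w_0+\cdots+w_{2m}=w}
D(w_0,\ldots,w_{2m})\,\mu_{w_0}\cdots\mu_{w_{2m}}\,.
\ee
Here $D(w_0,\ldots,w_{2m})$ is the continuation of \eqref{Deps} with the
region \eqref{poly}, and $w_0$ is the width of the unmatched leg. The
solution of \cite{LM} has $\tau_1=\tilde\ell$ and $\tau_w=0$ for $w>1$. These
conditions fix all the $\mu_w$ recursively, and hence $\ell(\tilde\ell)$ to
all orders.

For three legs, let $v(u)$ be the length of the section of \eqref{poly} at
fixed separation $u$ of the pair. It is constant for $|u|<u_1$, and then
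falls linearly with slope $-\sigma$ until it vanishes at $|u|=u_2$.
Integration by parts gives $D=-2\sigma\ln(u_2/u_1)$. For the widths
$(1,1,1)$, $(3,1,1)$ and $(1,1,3)$ the values of $(\sigma,u_2/u_1)$ are
$(3,2)$, $(\frac53,4)$ and $(5,\frac32)$. Thus
\be
D(1,1,1)=-6\ln2\,,\quad D(3,1,1)=-\tfrac{20}3\ln2\,,\quad
D(1,1,3)=-10\ln\tfrac32\,.
\ee
The condition $\tau_3=0$ gives $\mu_3=3\ln2\,\tilde\ell^3$, which reproduces
the cubic term of \eqref{LMres}.

For five legs of unit width, put the pairs at $x\pm\alpha$ and $y\pm\beta$
with $\alpha,\beta\ge0$. The fifth point is at $-2x-2y$. Then \eqref{poly}
becomes
\begin{gather}
|x|\le\min(\tfrac32,2-\alpha)\,,\quad|y|\le\min(\tfrac32,2-\beta)\,,\quad
|x+y|\le\min(1,3-\alpha-\beta)\,,\nonumber\\
|x+2y|\le3-\alpha\,,\qquad|2x+y|\le3-\beta\,.
\end{gather}
Let $A(\alpha,\beta)$ be the area of this polygon. Measuring the centres of
the pairs from the fifth point gives a Jacobian 5. After integrating by parts
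in $\alpha$ and $\beta$ we have
\be
D(1,1,1,1,1)=5\int_0^\infty\!\!\int_0^\infty
\frac{d\alpha\,d\beta}{\alpha\beta}\,\partial_\alpha\partial_\beta A\,.
\ee
The area is piecewise quadratic. With $M=\max(\alpha,\beta)$, its mixed
derivative is
\be
\partial_\alpha\partial_\beta A=4\chi-2(3-2M)_+\,\delta(\alpha+\beta-2)
+4(2-M)_+\,\delta(\alpha+\beta-3)\,.
\ee
Here $\chi$ is the characteristic function of the region
$\frac12<\alpha,\beta<2$, $\alpha+\beta<3$, with the two triangles
$|\alpha-\beta|>\frac12$, $\alpha+\beta<\frac52$ removed. As a check, this
integrates to $A(0,0)=5$. The remaining integrals give
\begin{align}
D(1,1,1,1,1)&=20J+\tfrac{320}3\ln2-70\ln3\,,\\
J&=\ln2\,\ln\tfrac{24}{25}+\Li(\tfrac13)-\Li(\tfrac23)
+2\big[\Li(\tfrac25)-\Li(\tfrac15)+\Li(-1)-\Li(-2)\big]\,,\nonumber
\end{align}
so that $J=1.209763$. The condition $\tau_5=0$ reads
\be
\mu_5=-\tfrac18D(1,1,1,1,1)\,\tilde\ell^5
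-\tfrac12\big[D(3,1,1)+2D(1,1,3)\big]\,\tilde\ell^2\mu_3\,.
\ee
Inverting $\ell=\tilde\ell+\mu_3+\mu_5+\cdots$, we find that the coefficient
of $\ell^5$ in $\tilde\ell$ is
\be
47\ln^22-30\ln2\,\ln3+\tfrac52J+\tfrac{40}3\ln2-\tfrac{35}4\ln3=2.38980\,.
\ee
This agrees with \eqref{LMres} to better than one part in $10^4$. The
difference is a little over twice the numerical error quoted there. The test
is a significant one, since this is the first order at which one massless
exchange is nested inside another.

\section{Cubic Coefficient in Siegel Gauge}\label{scubic}

We return to Siegel gauge, where \eqref{main} gives $a=-D_1/4$. Put the pair
at $\pm u/2$ and the third point at $uy$, and define the even function
$n(y)=\NN(-\frac12,\frac12,y)$. Integrating over $u$ gives
\be
D_1(\eps)=\frac2\eps\int_{-\infty}^\infty dy\,n(y)^{-\eps}\,.
\ee
For large $|y|$ the pair acts as a single puncture, and
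$n(y)=K|y|\,(1+O(y^{-2}))$, as we shall see explicitly below. The continued
integral of $(K|y|)^{-\eps}$ over the real line is zero. We may therefore
subtract it from the integrand, after which the integral converges for
$|{\rm Re}\,\eps|<1$. Setting $\eps=0$ we get
\be\label{aint}
a=\int_0^\infty dy\,\ln\frac{n(y)}{Ky}\,.
\ee

To use the symmetry of $\NN$, consider the two closest of the three points.
Let $d$ be the distance from their midpoint to the remaining point, and let
$2sd$ be their separation. Then $0<s\le\frac13$, and we write
\be
\NN=K\,d\,g(s)\,,\qquad g(0)=1\,.
\ee
For $y\ge\frac32$ we have $d=y$ and $s=1/(2y)$. For $0\le y\le\frac32$ we have
$d=(2y+3)/4$ and $s=|2y-1|/(2y+3)$. Eq.\eqref{aint} becomes
\be\label{aexact}
a=\frac32\ln2+\int_0^{1/3}ds\,
\Big[\frac1{2s^2}+\frac2{(1-s)^2}+\frac2{(1+s)^2}\Big]\ln g(s)\,.
\ee

It remains to find $g$. On doubling, the diagram becomes a sphere made of
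cylinders of circumference $2\pi$. Its flat metric comes from a quadratic
differential $\phi$ with four double poles of unit residue. We pass to the
torus branched over the four punctures, with coordinate $\zeta$ and periods
$2\pi$ and $2i\ln(1/q)$. The puncture at $\infty$ is placed at $\zeta=0$. In
terms of theta constants of nome $q$,
\be\label{sq}
s=\frac{\theta_2^4}{\theta_3^4+\theta_4^4}\,,\qquad
\NN=\frac{8d}{(\theta_3^4+\theta_4^4)\,r}\,,\qquad0<q\le e^{-\pi}\,,
\ee
where $r$ is the mapping radius in the coordinate $\zeta^2$. By symmetry $r$
is the same at all four punctures.

The pole conditions give $\phi=4(\wp(\zeta)+C)\,d\zeta^2$, where $\wp$ has
the periods $\pi$ and $i\ln(1/q)$ and $C$ is a constant. The line
$\zeta=\sigma+\frac i2\ln(1/q)$, $0\le\sigma\le2\pi$, encircles the closest
pair. On it
\be
\phi=-\big(E+f(\sigma)\big)\,d\sigma^2\,,\qquad
f(\sigma)=32\sum_{k\ge1}\frac{k\,q^k}{1-q^{2k}}\cos2k\sigma\,,
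\ee
with a constant $E$ which replaces $C$. Let $\la\cdot\ra$ now denote the
average over $\sigma$. The condition that the internal cylinder has
circumference $2\pi$ is
\be\label{Econd}
\big\la\sqrt{E+f}\,\big\ra=1\,,
\ee
and this fixes $E(q)$.

To obtain $r$, let the external cylinders temporarily have circumference
$2\pi\mu$. Then $f$ is replaced by $\mu^2f$ in \eqref{Econd}. If $T$ is the
length of the internal cylinder, the quantity ${\cal M}=T+4\mu^2\ln r$ is the
maximum of the corresponding weighted sum of moduli over all decompositions
of the sphere into an annulus and four disks \cite{Strebel}. (For related
uses of this property in string field theory, see \cite{BZ,Firat}.) It
follows that $\partial{\cal M}/\partial\mu^2=4\ln r$.

Now insert a thin strip of height $\delta$ along the line above. This lowers
$\ln q$ by $\delta$ and leaves $\zeta$ unchanged near the punctures. By the
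standard variational formula \cite{Gardiner}, ${\cal M}$ changes by
$\delta\,\la E+\mu^2f\ra=\delta\,E$. Hence
$\partial{\cal M}/\partial\ln q=-E$. Comparing the mixed derivatives of
${\cal M}$ at $\mu=1$, and using \eqref{Econd}, we get
\be
-4\,\frac{d\ln r}{d\ln q}=\frac{\partial E}{\partial\mu^2}
=E-\frac1{\la(E+f)^{-1/2}\ra}\equiv H(q)\,.
\ee
Together with \eqref{sq} and $g(0)=1$ this gives
\be\label{gexact}
\ln g=\frac14\int_0^q\frac{dq'}{q'}\,H(q')
-\ln\frac{\theta_3^4+\theta_4^4}2\,.
\ee
Eqs.\eqref{aexact} and \eqref{gexact} are the exact expression for $a$.

To evaluate it we expand in $q$. Through order $q^6$ the moments of $f$ are
\begin{gather}
\la f^2\ra=512\,(q^2+6q^4+12q^6)\,,\qquad
\la f^3\ra=49152\,(q^4+8q^6)\,,\nonumber\\
\la f^4\ra=393216\,(q^4+24q^6)\,,\qquad
\la f^5\ra=80\cdot16^5q^6\,,\qquad\la f^6\ra=20\cdot16^6q^6\,.
\end{gather}
They give $H=256q^2+24064q^4+6802432q^6+\cdots$. Using
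$s^2=64q^2(1-40q^2+1324q^4+\cdots)$ we arrive at
\be\label{gseries}
\ln g=\frac18\,s^2+\frac{261}{512}\,s^4+\frac{10213}{6144}\,s^6+\cdots\,.
\ee
The first term of \eqref{aexact} is $1.03972$. The three terms of
\eqref{gseries} add $0.02843$, $0.00529$ and $0.00125$.

The remainder can be estimated because the endpoint value is known. At
$s=\frac13$ the diagram is the symmetric four string vertex, for which
$\NN(-1,0,1)=2$. Thus $\ln g(\frac13)=\ln(4/3K)=0.02606$, of which $0.00360$
is not accounted for by \eqref{gseries}. Suppose that the later coefficients
are positive like the first three, which we have not proved. Then the
remainder lies between $0$ and $0.00360\,(3s)^8$, and it contributes between
$0$ and $0.0015$ to $a$. This gives $1.074<a<1.077$, so that
\be
t_1=\lambda-a\,\lambda^3+O(\lambda^5)\,,\qquad a\simeq1.075\,.
\ee
The positivity assumption affects only this error estimate.

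We can compare this with level truncation. At $t_1=0.1$ and $0.15$, the
relation $\lambda=t_1+a\,t_1^3$ gives $\cos2\pi\lambda=0.805$ and $0.569$.
The extrapolated values in table 2 of \cite{KMOSY} are $0.8051(25)$ and
$0.5686(46)$. The larger value $a\approx1.48$ in that paper came from a one
parameter fit over a finite range of $t_1$, which would also absorb higher
order terms.

\section{Comparison with the Noether Pressure}\label{spressure}

So far $\lambda$ has been identified through the coupling to closed strings.
Ref.\cite{Sen} used instead the condition
\be\label{SenF}
\sin^2\pi\lambda=F(t_1)\equiv
-2\pi^2\Big[{\cal V}_{eff}+\frac{\partial{\cal V}_{eff}}{\partial R}
\Big]_{R=1}\,,
\ee
where ${\cal V}_{eff}(t_1;R)$ is the effective potential at radius $R$. We
shall evaluate $F$ at infinite level through order $t_1^4$. This calculation
uses neither the regulator of section \ref{sall} nor the invariant $W$, so it
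is an independent test of \eqref{aint}.

Put $h=1/R^2$, and write
\be
{\cal V}_{eff}=\tfrac14(h-1)\,t_1^2+\gamma(h)\,t_1^4+\cdots\,.
\ee
The quartic term is $-\frac12$ times a single exchange diagram with four legs
$c\cos(X/R)$. With punctures at $0,x,1,\infty$ this diagram covers
$0<x\le\frac12$. Let $\NN=\NN(0,x,1)$. The M\"obius maps which exchange the
punctures in pairs show that the four mapping radii are $x/\NN$,
$x(1-x)/\NN$, $(1-x)/\NN$ and $1/\NN$. Property (i) then gives
\be\label{gam}
\gamma(h)=-\frac1{16}\int_0^{1/2}dx\,
\frac{1+x^{4h}+(1-x)^{4h}}{x^2(1-x)^2}\;\NN^{\,4(1-h)}\,.
\ee

The divergence at $x=0$ is due to the tachyon, and must be treated according
to (iii). By twist symmetry the variable $y=1/x-\frac12$ is odd in $e^{-T}$,
and so has no constant term at large $T$. Rule (iii) therefore amounts to
cutting off the integral at $y=Y$ and dropping the term proportional to $Y$.

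At $h=1$ the integrand of \eqref{gam} is $2\,[x^{-2}+(1-x)^{-2}+1]$. Its
integral is $2Y$ up to terms that vanish at large $Y$, so $\gamma(1)=0$. The
derivative at $h=1$ is
\be
\gamma'(1)=\tfrac12I_1-\tfrac14I_2\,,
\ee
where
\begin{align}
I_1&=\int dx\,\Big[\frac1{x^2}+\frac1{(1-x)^2}+1\Big]\ln\NN\,,\nonumber\\
I_2&=\int dx\,\frac{x^4\ln x+(1-x)^4\ln(1-x)}{x^2(1-x)^2}
=\frac{\pi^2}3-2-\ln Y\,.
\end{align}

The integral $I_1$ is related to \eqref{aint}. The ranges $y>\frac32$,
$\frac12<y<\frac32$ and $0<y<\frac12$ are each mapped onto $0<x<\frac12$, by
$y=\frac1x-\frac12$, $y=\frac1{1-x}-\frac12$ and $y=\frac12-x$ respectively.
In these ranges $n(y)$ equals $\NN/x$, $\NN/(1-x)$ and $\NN$. Hence
\be
a=I_1-\int dx\,\Big[\frac{\ln x}{x^2}+\frac{\ln(1-x)}{(1-x)^2}\Big]
-\int_0^Ydy\,\ln(Ky)=I_1+1+\tfrac12\ln Y-Y\ln K\,.
\ee
The logarithms of $Y$ cancel in $\gamma'(1)$, and we are left with
$\gamma'(1)=\frac a2-\frac{\pi^2}{12}$. Since
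$\partial/\partial R=-2\,\partial/\partial h$ at $R=1$, it follows that
\be\label{Fres}
F(t_1)=\pi^2t_1^2+\pi^2\Big(2a-\frac{\pi^2}3\Big)\,t_1^4+O(t_1^6)\,.
\ee
This is the expansion of $\sin^2\pi\lambda$ with
$\lambda=t_1+a\,t_1^3+\cdots$. The two ways of identifying $\lambda$
therefore agree exactly at this order. Numerically
$2a-\pi^2/3\simeq-1.14$, while the level (1,2) formula of \cite{Sen} gives
$-K^2(\frac14+2\ln K)\simeq-1.30$. We have not checked \eqref{SenF} at higher
orders. The derivation of \eqref{main} does not depend on it.

Finally, level truncation indicates that $t_1(\lambda)$ reaches a maximum of
about $0.395$ \cite{KM}. Such a maximum is a branch point for any expansion
in $t_1$, but it need not be a singularity of the series \eqref{main} and
\eqref{tO}. Whether it lies at the Dirichlet point $\lambda=\frac12$, as
speculated in \cite{Sen}, is not settled by our results. If \eqref{main}
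converges that far, the question becomes one about the numbers $D_m$, and so
about the shape of the regions $\BB_{2m+1}$.

\end{document}
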